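\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=25mm,right=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Zeros of Abelian Integrals of Dimension Zero\\ and Weak Foci of Li\'enard Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For polynomials of degree at most $d$, we show that a zero of an Abelian integral over a simple $0$-cycle has order $O(d^{3/2})$. The same bound follows for the order of a weak focus of a Li\'enard equation and for the index of an $A_k$ singularity on a rational plane curve, where the earlier bounds were quadratic. The proof lifts the curve to the surface of a first order differential equation. We also determine the maximal number of zeros in the problem of Gavrilov and Movasati over $\R$ and $\C$.
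\end{abstract}

\section{Introduction}
This paper deals with the algebraic functions
\begin{equation}\label{eq:I}
I(t)=g(x_1(t))-g(x_2(t)),\qquad f(x_1(t))=f(x_2(t))=t,
\end{equation}
attached to polynomials $f$ and $g$ of degrees at most $m$ and $n$. They are called {\it Abelian integrals of dimension zero} over simple cycles. Gavrilov and Movasati \cite{GM} proposed them as the simplest setting for the infinitesimal 16th Hilbert problem (see \cite{BNY} for the original problem). They also govern the small limit cycles of the Li\'enard equation
\begin{equation}\label{eq:Lienard}
\ddot x+g'(x)\dot x+f'(x)=0.
\end{equation}
Indeed, by a criterion of Cherkas \cite{Ch}, a weak focus of order $r$ corresponds to a zero of $I$ of order $r+\frac12$. In geometric terms, the order of a zero of $I$ is the order of contact between two branches of the rational curve $x\mapsto(f(x),g(x))$.

B\'ezout's theorem bounds this order by about $mn/2$, while a count of parameters suggests a bound linear in $m+n$. Christopher and Lynch \cite{CL} obtained linear formulas when the damping or the restoring force has small degree. For arbitrary degrees, Borodzik and \.Zo\l\c{a}dek \cite{BZ} improved the B\'ezout bound by means of the Bogomolov--Miyaoka--Yau inequality, but their estimate is still quadratic. That inequality gives linear bounds for rational cuspidal curves (cf. Orevkov \cite{O}). In general, however, the curve has up to about $mn/2$ nodes, and all of them enter the Euler characteristic of its complement. Note also that quadratic growth does occur for plane curves of unrestricted genus \cite{GN}.

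For $m=n=d$, we know of no earlier bound of the form $o(d^2)$. Our main goal is to prove the bound $O(d^{3/2})$.

We formulate the result for a compact connected Riemann surface $X$ of genus $\gamma$, with non-constant meromorphic functions $f$ and $g$ of degrees $m$ and $n$. Let $x_1(t),x_2(t)$ be two branches of $f^{-1}$ at a point $t_0\in\C$, which may be a critical value. Then \eqref{eq:I} is a Puiseux series in $t-t_0$, and we write $\ord_{t_0}I$ for its smallest exponent.

\begin{theorem}\label{thm:main}
If $I\not\equiv0$, then
\[
\ord_{t_0}I\leq 620\,(m+n+\gamma)\sqrt m.
\]
\end{theorem}

In particular, a weak focus of \eqref{eq:Lienard} has order at most $620(m+n)\sqrt m$, and an $A_k$ singularity of a rational plane curve of degree $d$ has $k<2480\,d^{3/2}$ (Corollaries \ref{cor:Lienard} and \ref{cor:Ak}). We do not reach the expected linear bound, which remains open.

The number of zeros behaves differently from their order. Let $\mathsf k=\R$ or $\C$, and let $f,g\in\mathsf k[x]$ have degrees at most $m,n$. Let $\cD\subset\C$ be a simply connected domain containing no critical value of $f$. We denote by $Z_{\mathsf k}(m,n)$ the maximal number of zeros in $\mathsf k\cap\cD$ of a non-zero integral \eqref{eq:I} on $\cD$, taken over all such data. Gavrilov and Movasati \cite[\S4]{GM} asked for its exact value. They proved
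\[
n-1-\lfloor n/m\rfloor\leq Z_\C(m,n)\leq (m-1)(n-1)/2,
\]
and suggested that $Z_\R(d,d-1)/d$ tends to $1$.

\begin{theorem}\label{thm:count}
The following assertions hold.
\begin{itemize}
\item[\rm(1)] For all $m,n\geq2$,
\[
Z_\R(m,n)=Z_\C(m,n)=\frac{(m-1)(n-1)+1-\gcd(m,n)}2.
\]
\item[\rm(2)] There are absolute constants $\alpha,c>0$ such that, for all large $m$ and all $n\geq3$, some non-zero integral \eqref{eq:I} with real $f$ and $g$ has at least $c\,n\,m^\alpha$ zeros on a real interval containing no critical value of $f$.
\end{itemize}
\end{theorem}

The upper bound in (1) is the classical count of double points of a polynomial curve. The closest earlier work is that of Bravo, Marde\v si\'c, Novikov and Pontigo-Herrera \cite{BMNP} on optimal bounds for complex zeros over $0$-cycles. The point of (1) is that the bound is attained by real zeros of a single determination. Assertion (2) shows that superlinear growth does not depend on a complicated choice of $\cD$. The roots $x_1,x_2$ in (2) are complex conjugate, and we make no claim about intervals on which both are real.

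The strategy for Theorem \ref{thm:main} is to remove the nodes before using the Bogomolov--Miyaoka--Yau inequality. By linear algebra, the algebraic function $y=g\circ f^{-1}$ satisfies an equation $P(t,y,y')=0$ of degree $O(\sqrt m)$ in $(y,y')$. This step is in the spirit of the work of Ellenberg, Solymosi and Zahl \cite{ESZ} on tangencies among many curves of bounded degree. We lift the curve to the surface $P(t,y,w)=0$. Where $P_w\neq0$, the lift is smooth by uniqueness of solutions of differential equations, so its complement $U$ has small Euler characteristic. On the other hand, a contact of large order $k$ survives the lift. It produces a logarithmic $2$-form vanishing to order $k$ along a boundary curve of $U$, and from this we deduce $k\leq3\chi(U)$.

In \S\ref{sec:log} we bound the zeros of logarithmic forms on an affine surface. The surface $U$ is constructed and studied in \S\ref{sec:ode}, where the key result is Proposition \ref{prop:contact}. Theorem \ref{thm:main} and its corollaries are proved in \S\ref{sec:main}. Section \ref{sec:count}, which is independent of the others, contains the proof of Theorem \ref{thm:count}.

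\section{Logarithmic forms on affine surfaces}\label{sec:log}
\subsection{Review of affine surfaces}
Let $U$ be a smooth irreducible affine surface with topological Euler characteristic $\chi(U)$. A {\it completion} $(Y,D)$ of $U$ is a smooth projective surface $Y\supset U$ such that $D=Y\setminus U$ is a simple normal crossing divisor. If $K_Y+D$ has a non-zero section, it has a Zariski decomposition $K_Y+D=L^++L^-$. Here $L^+$ is nef, $L^+\cdot L^-=0$, and the effective $\mathbb Q$-divisor $L^-$ is contained in every member of $|K_Y+D|$.

We use two known theorems. The first is the logarithmic Bogomolov--Miyaoka--Yau inequality.

\begin{theorem}[{\cite{KNS}, see also \cite[\S2]{O}}]\label{thm:BMY}
If $(L^+)^2>0$, then $(L^+)^2\leq3\chi(U)$.
\end{theorem}

\begin{theorem}[Huh \cite{H}]\label{thm:Huh}
Suppose that $(\phi_1,\dots,\phi_r):U\to(\C^\times)^r$ is a closed embedding. For general $u_1,\dots,u_r\in\C$, the form $\sum u_i\,d\phi_i/\phi_i$ has exactly $\chi(U)$ zeros on the surface $U$.
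\end{theorem}

\subsection{Zeros along a rational boundary curve}
The next lemma is a case of Ramanujam's vanishing theorem \cite{R}. We include the proof.

\begin{lemma}\label{lem:vanishing}
Let $D'$ be a connected reduced curve with smooth components $D_i$ on a smooth projective surface $Y$. If $D'$ supports a divisor of positive self-intersection, then $H^1(Y,K_Y+D')=0$.
\end{lemma}
\begin{proof}
The dual space $H^1(Y,\cO(-D'))$ is the kernel of $H^1(\cO_Y)\to H^1(\cO_{D'})$, since $H^0(\cO_{D'})=\C$. If this kernel is non-zero, then the Jacobians of the $D_i$ generate a proper abelian subvariety of the Albanese variety of $Y$. Passing to the quotient, we get a non-constant morphism from $Y$ to an abelian variety which contracts every $D_i$. The pull-back of an ample divisor is nef, is not numerically trivial, and is orthogonal to all the $D_i$. This contradicts the Hodge index theorem.
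\end{proof}

\begin{proposition}\label{prop:order}
Let $(Y,D)$ be a completion of $U$, and let $E\cong\PP^1$ be a component of $D$. Suppose that there is a connected reduced curve $D'\leq D-E$ which supports a divisor of positive self-intersection and satisfies $D'\cdot E\geq3$. If a non-zero section $\theta$ of $K_Y+D$ vanishes to order $k\geq1$ along $E$, then $k\leq3\chi(U)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:vanishing}, the restriction map
\[
H^0(Y,K_Y+D'+E)\longrightarrow H^0(E,K_E+D'|_E)
\]
is surjective. Its target has dimension at least $2$. Multiplying by an equation of $D-D'-E$, we obtain two sections of $K_Y+D$ whose restrictions to $E$ are linearly independent.

Write $|K_Y+D|=|M|+F$, where $F$ is the fixed part. Then $E$ is not a component of $F$, and $M\cdot E\geq1$. As $0\leq L^-\leq F$, we have
\[
L^+\cdot E=M\cdot E+(F-L^-)\cdot E\geq1.
\]
Since $L^+$ is nef and $\operatorname{div}\theta\geq kE$, it follows that
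\[
k\leq L^+\cdot\operatorname{div}\theta=L^+\cdot(K_Y+D)=(L^+)^2.
\]
Now apply Theorem \ref{thm:BMY}.
\end{proof}

\section{Differential equations of algebraic functions}\label{sec:ode}
\subsection{An equation of small degree}
Let $X,f,g$ be as in Theorem \ref{thm:main}. We put
\[
h=\frac{dg}{df},\qquad N=m+n+\gamma,\qquad s=\lfloor2\sqrt m\rfloor,\qquad a=\lfloor2sN/m\rfloor.
\]
Let $\mathcal P$ be the space of polynomials in $(t,y,w)$ of degree at most $a$ in $t$ and of total degree at most $s$ in $(y,w)$. The poles of $g$ and $h$ are bounded by the divisor $\Delta=2(g)_\infty+(df)_0$, and
\[
\deg\Delta\leq2n+(2\gamma-2+2m)=2N-2.
\]
Thus, for $Q\in\mathcal P$, the poles of $Q(f,g,h)$ are bounded by $a(f)_\infty+s\Delta$, whose degree is less than $am+2sN\leq4sN$.

\begin{lemma}\label{lem:ode}
There is an irreducible $P\in\mathcal P$ with $P(f,g,h)=0$ such that the following holds. If $Q\in\{P_y,P_w\}$ is not the zero polynomial, then $Q(f,g,h)\not\equiv0$, and this function has at most $4sN$ zeros on $X$, counted with multiplicity.
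\end{lemma}
\begin{proof}
The functions $Q(f,g,h)$ with $Q\in\mathcal P$ span a space of dimension at most $am+2sN$. On the other hand,
\[
\dim\mathcal P=(a+1)\frac{(s+1)(s+2)}2>2m(a+1)>am+2sN.
\]
Hence some non-zero $P\in\mathcal P$ satisfies $P(f,g,h)=0$. Choose one of least total degree. The assertions follow, because $\mathcal P$ is closed under taking factors and partial derivatives.
\end{proof}

\subsection{The surface of the equation}\label{sec:surface}
In the rest of \S\ref{sec:ode}, we assume $P_w\neq0$. Take $c_1,c_2\in\C$ with $h\not\equiv c_2$, and set
\[
U_0=\{(t,y,w)\in\C^3\mid P=0,\ \ t(y-c_1)(w-c_2)P_w\neq0\}.
\]
This is a smooth irreducible affine surface, and $(t,y)$ are local coordinates at each of its points. Let $X^\circ\subset X$ be the set of points which $(f,g,h)$ maps into $U_0$. Its image $C$ is a closed irreducible curve in $U_0$. We put
\[
U=U_0\setminus C.
\]
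This surface is affine, since $C$ is a Cartier divisor on $U_0$.

\begin{lemma}\label{lem:euler}
The curve $C$ is smooth, and $\chi(U)\leq206N\sqrt m$.
\end{lemma}
\begin{proof}
The form $dy-w\,dt$ vanishes nowhere on $U_0$, so exactly one germ of integral curve passes through each point, and this germ is smooth. Every local branch of $C$ is an integral curve, because $dg=h\,df$. Therefore $C$ is smooth.

The set $X\setminus X^\circ$ is contained in the union of the following sets: the zeros and poles of $f$, the support of $\Delta$, and the zeros of $g-c_1$, $h-c_2$ and $P_w(f,g,h)$. The curve $C$ has genus at most $\gamma$ and at most $\sharp(X\setminus X^\circ)$ punctures. Hence
\begin{equation}\label{eq:chiC}
-\chi(C)\leq2\gamma+2m+2N+n+2N+4sN\leq(4s+6)N.
\end{equation}

Next, we apply Theorem \ref{thm:Huh} to $U_0$ and the units $t$, $y-c_1$, $w-c_2$, $P_w$. Put
\[
\Lambda=u_1\log t+u_2\log(y-c_1)+u_3\log(w-c_2)+u_4\log P_w.
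\]
The zeros of $d\Lambda$ on $U_0$ are isolated solutions of $P=0$ and
\begin{align*}
t(w-c_2)P_w\,(P_w\Lambda_t-P_t\Lambda_w)&=0,\\
(y-c_1)(w-c_2)P_w\,(P_w\Lambda_y-P_y\Lambda_w)&=0.
\end{align*}
Both left-hand sides are polynomials of degree at most $2a$ in $t$ and at most $2s$ in $(y,w)$. B\'ezout's theorem on $\PP^1\times\PP^2$ gives
\[
\chi(U_0)\leq4\cdot3as^2\leq96sN.
\]
Together with \eqref{eq:chiC}, this yields $\chi(U)\leq(100s+6)N\leq206N\sqrt m$.
\end{proof}

\subsection{Tangent branches on the surface}\label{sec:branches}
Let $p_1,p_2\in X$ be simple zeros of $f$ at which $g$ is holomorphic. Near $p_i$, we write $g=y_i(t)$ with $t=f$, so that $P(t,y_i,y_i')=0$. We assume $y_1\neq y_2$ and put
\begin{equation}\label{eq:kl}
k=\ord_0(y_2-y_1),\qquad \ell=\ord_0P_w(t,y_1,y_1').
\end{equation}
In the definition of $U$, we take $c_1\neq y_1(0)$ and $c_2\neq y_1'(0)$.

Suppose that $k\geq2\ell+2$. Let $\varphi(t)$ be the common Taylor polynomial of $y_1$ and $y_2$ of degree less than $k$, and set
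\[
v=\frac{y-\varphi(t)}{t^k},\qquad v_i(t)=\frac{y_i(t)-\varphi(t)}{t^k}.
\]
Then $v_1(0)\neq v_2(0)$. Let $\pi:Y_0\to\PP^1_t\times\PP^1_v$ be the normalization of $\PP^1_t\times\PP^1_v$ in the function field of $U_0$. Since $(t,v)$ is \'etale on $U_0$, Zariski's main theorem identifies $U_0$ with an open subset of $Y_0$. The next lemma says that the two branches lie on the same sheet of $Y_0$.

\begin{lemma}\label{lem:sheet}
The map $\pi$ has a holomorphic section $\sigma$ on a neighborhood of the affine line $\{0\}\times\C$. It is an open embedding, and for small $t\neq0$,
\[
\sigma(t,v_i(t))=(t,y_i(t),y_i'(t))\in C\qquad(i=1,2).
\]
\end{lemma}
\begin{proof}
Substitute
\[
y=y_1(t)+t^k(v-v_1(t)),\qquad w=y_1'(t)+t^{\ell+1}z
\]
into $P$. Since $k\geq2\ell+2$, Taylor's formula gives
\[
P=t^{2\ell+1}\bigl(\varepsilon(t)z+t\,G(t,v,z)\bigr),\qquad \varepsilon(0)\neq0,
\]
where $G$ is a polynomial in $(v,z)$ with coefficients holomorphic at $t=0$. By the implicit function theorem, $\varepsilon z+tG=0$ has a unique holomorphic solution $z(t,v)$ near $\{0\}\times\C$. Along this solution, $P_w=t^\ell(\varepsilon(0)+O(t))$. By the choice of $c_1,c_2$, we thus get a section $\sigma$ with values in $U_0$ for small $t\neq0$.

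As $\pi$ is finite, $\sigma$ extends over $t=0$ by Riemann's extension theorem. Its image is locally a two-dimensional analytic subset of the normal surface $Y_0$, so $\sigma$ is an open embedding. Finally, $z_i=(y_i'-y_1')/t^{\ell+1}$ is holomorphic and solves the same equation with $v=v_i(t)$. Hence $z_i=z(t,v_i(t))$.
\end{proof}

\begin{proposition}\label{prop:contact}
If $k\geq2\ell+2$, then $k\leq3\chi(U)$.
\end{proposition}
\begin{proof}
Let $E_0\subset Y_0$ be the component of $\{t=0\}$ containing $\sigma(\{0\}\times\C)$. The finite map $v:E_0\to\PP^1$ has a holomorphic section over $\C$, so it is birational. Choose a completion $(Y,D)$ of $U$ with a birational morphism $\mu:Y\to Y_0$ extending the identity of $U$. The strict transform $E\cong\PP^1$ of $E_0$ and the closure $\overline C$ of $C$ are components of $D$.

Since $t$ and $y-c_1$ are units on $U$, the form
\[
\theta=\frac{dt}t\wedge\frac{dy}{y-c_1}=\frac{t^k}{y-c_1}\,\frac{dt}t\wedge dv
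\]
is a section of $K_Y+D$. By Lemma \ref{lem:sheet}, $(t,v)$ are local coordinates at a general point of $E$. Thus this section vanishes to order $k$ along $E$.

Let $D'$ be the connected component of the divisor $D-E$ containing $\overline C$. It remains to check the hypotheses of Proposition \ref{prop:order} on $D'$.

Let $Y\to B$ be the fibration with connected fibers given by the Stein factorization of $t:Y\to\PP^1$. Let $F_0$ be the fiber containing $E$, and let $F_\infty$ be a fiber lying over $t=\infty$. Both are supported in $D$. Every horizontal curve, such as $\overline C$, meets every fiber. Hence $D'$ contains the support of $F_\infty$ and all horizontal components of $D$. In particular, it supports $\overline C+jF_\infty$, which has positive self-intersection for large $j$.

We now find three points of $D'\cap E$. Put $o_i=\sigma(0,v_i(0))$, and let $e_i$ be the point of $E$ over $o_i$. By Lemma \ref{lem:sheet}, $\overline C$ meets $\mu^{-1}(o_i)$. This set is connected, contains $e_i$, and is either a point or a union of components of $D-E$. Therefore $e_1$ and $e_2$ are distinct points of $D'\cap E$.

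The function $y$ is non-constant on a general fiber, so its polar divisor has a horizontal component $H$. We have $H\subset D'$. Since $H$ meets the connected curve $F_0$, there is a chain of curves in $D'$ which starts with $H$, continues with components of $F_0$ other than $E$ (possibly none), and meets $E$ at a point $e_3$.

Suppose that $e_3=e_i$ for $i=1$ or $2$. The image of the chain in $Y_0$ is connected, and contains both $o_i$ and the curve $\mu(H)$. So some member of the chain maps onto a curve through $o_i$. This member is not $H$, because $y$ is holomorphic at $o_i$. Nor is it a component of $F_0$, because $\{t=0\}$ coincides with $E_0$ near $o_i$. This contradiction proves $D'\cdot E\geq3$.
\end{proof}

\section{Orders of zeros of Abelian integrals}\label{sec:main}
\subsection{Proof of Theorem \ref{thm:main}}
\subsubsection{Step 1}
We first reduce to the case where $x_1,x_2$ are holomorphic inverse branches of $f$ and the functions $y_i=g\circ x_i$ have no pole.

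We may assume $t_0=0$ and $\nu:=\ord_0I>0$. If one of $y_1,y_2$ has a pole, then both do, and replacing $g$ by $1/g$ increases $\nu$. So we may assume that neither has a pole. Replacing $f$ by $f/(1-bf)$ with a general $b$ changes neither $m$ nor $\nu$, and makes all poles of $f$ simple.

Choose $e\geq1$ such that $x_1,x_2$ are holomorphic functions of $\tau=t^{1/e}$. Let $X_e\to X$ be the normalized cover defined by $\tau^e=f$. It is connected, because $f$ has a simple pole. The functions $\tau$ and $g$ on $X_e$ have degrees $m$ and $en$. The cover is branched over at most $2m$ points, so the Riemann--Hurwitz formula shows that its genus satisfies $\gamma_e\leq e\gamma+(e-1)m$. Hence
\[
m+en+\gamma_e\leq e(m+n+\gamma).
\]
The branches $x_i$ lift to holomorphic inverse branches of $\tau$, and $I$ has order $e\nu$ in $\tau$. Thus the theorem for $(X_e,\tau,g)$ gives $e\nu\leq620\,e(m+n+\gamma)\sqrt m$, which is the theorem for $(X,f,g)$.

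\subsubsection{Step 2}
We may now assume that $y_1,y_2$ are the expansions of $g$ at two simple zeros of $f$ where $g$ is holomorphic. Put $k=\ord_0(y_2-y_1)$, and let $P$ be as in Lemma \ref{lem:ode}.

If $P_w=0$, then $P=P(t,y)$, and $P_y\neq0$ since $f$ is non-constant. From
\[
0=P(t,y_2)-P(t,y_1)=(y_2-y_1)\bigl(P_y(t,y_1)+O(t^k)\bigr)
\]
we get $k\leq\ord_0P_y(t,y_1)\leq4sN$.

Suppose $P_w\neq0$. The number $\ell$ in \eqref{eq:kl} is at most $4sN$. If $k\leq2\ell+1$, then $k\leq17N\sqrt m$. Otherwise, Proposition \ref{prop:contact} and Lemma \ref{lem:euler} give
\[
k\leq3\chi(U)\leq618N\sqrt m.
\]
In every case $k\leq620N\sqrt m$. \qed

\subsection{Weak foci and double points}
\begin{corollary}\label{cor:Lienard}
Let $f,g\in\R[x]$ have degrees at most $m,n$, with $f'(0)=g'(0)=0$ and $f''(0)>0$. Then the origin is either a center of \eqref{eq:Lienard} or a weak focus of order less than $620(m+n)\sqrt m$.
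\end{corollary}
\begin{proof}
We may assume $f(0)=0$. Take a local coordinate $u$ with $f=u^2/2$, and expand $g=\sum b_ju^j$. By Cherkas' criterion (\cite{Ch}, \cite{CL}), the origin is a center if all $b_j$ with odd $j$ vanish. It is a weak focus of order $r$ if the first non-zero one among them is $b_{2r+1}$. In the latter case, the branches $u=\pm\sqrt{2t}$ give $\ord_0I=r+\frac12$. Apply Theorem \ref{thm:main} with $X=\PP^1$.
\end{proof}

At most $r$ limit cycles bifurcate from a weak focus of order $r$, so the same number bounds the cyclicity of the focus.

\begin{corollary}\label{cor:Ak}
If an irreducible plane curve of degree $d$ and geometric genus $\gamma$ has a singular point of type $A_k$, then $k+1\leq1240(2d+\gamma)\sqrt d$.
\end{corollary}
\begin{proof}
In general affine coordinates centered at the point, the curve has a local equation $(y-b(t))^2=t^{k+1}\varepsilon(t)$ with $\varepsilon(0)\neq0$. The difference of the two solutions has order $(k+1)/2$. Apply Theorem \ref{thm:main} to the functions $t$ and $y$ on the normalization, whose degrees are at most $d$.
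\end{proof}

\section{The number of zeros}\label{sec:count}
In this section, $f$ and $g$ are polynomials. We prove the two assertions of Theorem \ref{thm:count} in turn.

\subsection{Zeros in a simply connected domain}
By Pick's formula, the number in Theorem \ref{thm:count} (1) equals
\[
\beta(m,n)=\sharp\{(j,l)\in\Z_{>0}^2\mid j/m+l/n<1\},
\]
which is non-decreasing in $m$ and $n$.

\begin{lemma}\label{lem:upper}
$Z_\C(m,n)\leq\beta(m,n)$.
\end{lemma}
\begin{proof}
By L\"uroth's theorem for polynomials, we can write $f=f_1\circ q$ and $g=g_1\circ q$ with polynomials $f_1,g_1,q$ such that $\C(f_1,g_1)=\C(x)$. An integral for $(f,g)$ on $\cD$ is also an integral for $(f_1,g_1)$. So we may assume that $\C(f,g)=\C(x)$ and that the degrees are exactly $m$ and $n$. Let $x_1,\dots,x_m$ be the roots of $f=t$. Then
\[
R(t)=\prod_{j<l}\frac{g(x_j)-g(x_l)}{x_j-x_l}
\]
is a non-zero polynomial, and it vanishes at all zeros of $I$ in $\cD$. As $t\to\infty$, each factor is $O(|t|^{(n-1)/m})$. For the $m(\gcd(m,n)-1)/2$ pairs with $(x_j/x_l)^n\to1$, it is $O(|t|^{(n-2)/m})$. Hence $\deg R\leq\beta(m,n)$.
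\end{proof}

\begin{lemma}\label{lem:nodes}
Let $m,n\geq2$ and $\beta=\beta(m,n)$. There are real $f,g$ of degrees $m,n$ and distinct non-critical values $t_1,\dots,t_\beta\in\R$ of $f$ with the following properties. The monodromy group of $f$ is $S_m$, and at each $t_j$ some germ of \eqref{eq:I} has a simple zero.
\end{lemma}
\begin{proof}
Start with $f_0=x^m$ and $g_0=(1-x)^n$. For each pair $(j,l)$ counted by $\beta$, consider the triangle in the upper half-plane with base $[0,1]$ and base angles $\pi j/m$ and $\pi l/n$. The curves $\Im f_0=0$ and $\Im g_0=0$ meet transversally at its apex $z$. Thus, if $x(t)$ is the inverse of $f_0$ near $z$, the function $g_0(x(t))-g_0(\overline{x(t)})$ of the real variable $t$ has a simple zero $t_z=z^m\neq0$. These zeros persist under small real perturbations.

Put $g=g_0+\epsilon_1x+\epsilon_2x^2$. The gradient of $t_z$ with respect to $(\epsilon_1,\epsilon_2)$ at the origin is a non-zero multiple of $(\Im z,\Im z^2)$, hence of $(1,2\Re z)$. If two different apexes satisfy $t_z=t_{z'}$, then $|z|=|z'|$, so $\Re z\neq\Re z'$ and the two gradients differ. Therefore the $t_z$ are distinct for general small $\epsilon_1,\epsilon_2$. Finally, we perturb $f_0$ to a real polynomial with $m-1$ distinct critical values. Its monodromy group is transitive and generated by transpositions, so it is $S_m$.
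\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count} (1)]
By Lemma \ref{lem:upper}, it suffices to place all the zeros of Lemma \ref{lem:nodes} on one determination. Let $\Sigma$ be the set of critical values of $f$. The ordered pairs of distinct roots of $f=t$ form a connected covering of $\C\setminus\Sigma$, and Lemma \ref{lem:nodes} specifies a point $\xi_j$ of this covering over each $t_j$.

Suppose that a simply connected domain $\cD_j$ carries a section through $\xi_1,\dots,\xi_j$. Take $t'\in\cD_j\setminus\{t_1,\dots,t_j\}$. There is a smooth path from $t'$ to $t_{j+1}$, avoiding $\Sigma\cup\{t_1,\dots,t_j\}$, which carries the value of the section at $t'$ to $\xi_{j+1}$. Extend the motion of $t'$ along this path to an isotopy of $\C$ fixing $\Sigma\cup\{t_1,\dots,t_j\}$, and lift the isotopy to the covering. It moves $\cD_j$ to a simply connected domain $\cD_{j+1}$ with a section through $\xi_1,\dots,\xi_{j+1}$. By induction, $Z_\R(m,n)\geq\beta(m,n)$.
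\end{proof}

\subsection{Zeros on a real interval}
Put $J=[0,1/4]$ and $T=\{x\in\C\mid|x-i|\leq1/10\}$. We first construct a polynomial with a long inverse branch over $J$.

\begin{proposition}\label{prop:long}
There is $\alpha>0$ with the following property. For every large $m$, there are $f\in\R[x]$ of degree at most $m$ with no critical value in $J$, and a continuous root $x:J\to T$ of $f(x)=t$ whose length is at least $m^\alpha$.
\end{proposition}
\begin{proof}
The Koch snowflake curve $S$ is a quasicircle. So there is a quasiconformal homeomorphism $\Phi$ of $\C$ which is conformal on $|z|>1$ and maps the unit circle onto $S$ (see \cite{A}). Put $\Omega_\rho=\Phi(\{|z|<\rho\})$. We move $S$ by a similarity so that $\Omega_2\subset T$. Let $\delta>0$ be small and $r=1+\delta$. All constants below are positive and depend only on $\Phi$.

Let $\psi$ map $\Omega_{r^2}$ conformally onto the unit disk, with $\psi(\Phi(0))=0$. Extend $\Theta(z)=\psi(\Phi(r^2z))$ to $\C$ by reflection in the unit circle. This extends $\psi$ univalently to $\Omega_{r^4}$. The dilatation of $\Theta$ is bounded independently of $\delta$. By Mori's theorem \cite{A}, the maps $\Phi$, $\Theta$ and $\Theta^{-1}$ are H\"older continuous on $|z|\leq2$, uniformly in $\delta$. Hence, for a constant $A\geq1$,
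\[
|\psi|\leq2\ \text{ on }\Omega_{r^4},\qquad \psi(\Omega_{r^3})\supset\{|\zeta|\leq1+\delta^A\}.
\]

We approximate $-i\log\psi$ by a polynomial. Expand $\psi=\sum a_jF_j$ in the Faber polynomials of $\Phi$. Cauchy's estimate gives $|a_j|\leq2r^{-4j}$. The Grunsky inequality (see \cite{P}) says that $F_j(\Phi(z))=z^j+\sum_{l\geq1}b_{jl}z^{-l}$ with $\sum_ll|b_{jl}|^2\leq j$. Thus $|F_j|\leq r^{3j}+\sqrt{j/\delta}$ on $\Omega_{r^3}$, and the partial sum $\Psi$ over $j\leq\delta^{-2}$ satisfies $|\Psi-\psi|\leq e^{-1/(2\delta)}$ there. Let $F$ be the composition of $\Psi$ with the Taylor polynomial of $-i\log\zeta$ at $\zeta=1$ of degree $\lfloor1/\delta\rfloor$. Then $\deg F\leq M:=\lfloor\delta^{-3}\rfloor$, and
\begin{equation}\label{eq:approx}
F=-i\log\psi+O(e^{-1/(2\delta)})\quad\text{on }\{x\in\Omega_{r^3}\mid|\psi(x)-1|\leq2/5\}.
\end{equation}
Moreover, $|F|\leq e^{O(M)}$ on $\Omega_1$. Applying Cauchy's estimates on a fixed disk in $\Omega_1$, we get $|F(x)|\leq(A_1(1+|x|))^M$ on $\C$.

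Next, we make the polynomial real. By Walsh's theorem \cite{W}, a function holomorphic near two disjoint closed disks is approximated on them by polynomials at a geometric rate. So there is a polynomial $\Pi$ of degree $O(M)$ with $|\Pi-1|\leq(4A_1)^{-M}$ on $T$ and $|\Pi|\leq(4A_1)^{-M}$ on the conjugate disk. Put
\[
f(x)=(\Pi F)(x)+\overline{(\Pi F)(\bar x)}+(2+2x^2)^{A_2M},
\]
where $A_2$ is a large integer constant. Then $f$ is real of degree $O(\delta^{-3})$. The last term has the highest degree and dominates on $\R$, so $f>1$ on $\R$. Since $|2+2x^2|<1/2$ on $T$, the estimate \eqref{eq:approx} also holds for $f$. After an arbitrarily small real perturbation, distinct critical points of $f$ have distinct values. A real critical value then comes from a real critical point, and so does not lie in $J$.

By \eqref{eq:approx} and Rouch\'e's theorem, for each $t\in J$ there is exactly one root $x(t)\in\Omega_{r^3}$ of $f=t$ with $|\psi(x(t))-e^{it}|<\delta^A/2$. It depends continuously on $t$. The H\"older estimates give a constant $b$ such that
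\[
|x(t)-\Phi(\Theta^{-1}(e^{it}))|\leq\delta^b\qquad(t\in J).
\]
As $t$ runs over $J$, the point $\Phi(\Theta^{-1}(e^{it}))$ runs monotonically over an arc of $S$ whose diameter is bounded below. Choose $j$ so that the sides of the $j$-th Koch polygon have length between $4\delta^b$ and $12\delta^b$. The arc contains at least a constant times $4^j$ consecutive vertices of this polygon. Hence the length of $x(t)$ is at least a constant times $(4/3)^j$, which is comparable to a positive power of $1/\delta$. Taking $\delta$ to be a suitable constant times $m^{-1/3}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count} (2)]
Take $f$ and $x(t)$ from Proposition \ref{prop:long}, and let $g=(x-\lambda)^n$ with $\lambda\in[-2,2]$. The integral $I(t)=g(x(t))-g(\overline{x(t)})$ vanishes exactly when $\arg(x(t)-\lambda)\in\frac\pi n\Z$. Let $\vartheta$ run over $\frac\pi n\Z\cap[\frac\pi4,\frac{3\pi}4]$, and put
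\[
\lambda_\vartheta(t)=\Re x(t)-\cot\vartheta\cdot\Im x(t)\in[-2,2].
\]
Then $\arg(x(t)-\lambda)=\vartheta$ if and only if $\lambda_\vartheta(t)=\lambda$. For $n\geq3$, we have $\sum_\vartheta|\lambda_\vartheta'(t)|\geq c'n|x'(t)|$ with an absolute constant $c'>0$. Therefore
\[
\int_{-2}^2\sharp\{t\in J\mid I(t)=0\}\,d\lambda\ \geq\ \sum_\vartheta\int_J|\lambda_\vartheta'(t)|\,dt\ \geq\ c'n\,m^\alpha.
\]
So some $\lambda$ gives at least $c'nm^\alpha/4$ zeros. Finally, $I\not\equiv0$. Otherwise the injective path $x(t)$ would lie on a line segment in $T$, and its length would be at most $1/5$.
\end{proof}

\end{document}
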